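\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cRd}{{\mathbb R^d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ext}{\mathcal E}
\newcommand{\pd}{\partial}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary proof of Chernoff approximation for killed processes]{An elementary proof of the Chernoff approximation for semigroups generated by killed Feller processes}
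\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butko's product formula for the semigroup of a Feller process killed on leaving a bounded domain is given a direct proof. The proof rests on one observation: in the supremum norm, the errors caused by the cut-off at the boundary do not add up from step to step. Apart from basic properties of generators, only the Weierstrass approximation theorem is used. The Chernoff theorem is not invoked, and the formula is obtained without smoothness of the core and without any rate for the cut-off functions. The same estimate leads to Feynman formulae which require no extension operator and converge uniformly up to the boundary. The passage to time-fractional equations is reduced to dominated convergence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The transition semigroup $(T_t)_{t\geq0}$ of a Markov process is rarely available in closed form. Often one can write down operators $F(t)$ which agree with $T_t$ to first order at $t=0$. The Chernoff theorem \cite{Chernoff} then recovers the semigroup as $T_t=\lim_{n\to\infty}[F(t/n)]^n$. For integral operators $F(t)$ this is a limit of iterated integrals, called a \emph{Feynman formula}.

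When the process is killed on leaving a domain $G\subset\cRd$, the operators $F(t)$ have to be adapted to $G$. One extends a function from $G$ to $\cRd$ by an operator $\Ext$, applies $F(t)$, and multiplies the result by a cut-off function $\chi_t$. Contractive extensions were combined with the Chernoff theorem by Nittka \cite{Nittka} for the Laplacian. Second order elliptic operators were treated by Butko, Grothaus and Smolyanov \cite{BGS} and by Baur, Conrad and Grothaus \cite{BCG}. For Feller processes, Butko \cite[Theorem~3.1]{Butko} proved that the operators $F_o(t)=\chi_tF(t)\Ext$ approximate the killed semigroup:
\begin{equation}\label{eq:main}
T^o_t\ffi=\lim_{n\to\infty}[F_o(t/n)]^n\ffi ;
\end{equation}
see also the survey \cite{Survey}. Her proof, the only one known to us, has two parts. First, the error made by the cut-off in one step of length $h$ is shown to be $o(h)$. This needs a core of smooth functions and a boundary layer of width $o(h)$. Second, the Chernoff theorem is applied. The usual proof of that theorem goes through the Trotter--Kato theorem and Chernoff's $\sqrt n$-lemma (see \cite[Sections~III.4, III.5]{EN}).

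In the present note, both parts are replaced by one induction. At each point, the error after a step is a convex combination of the propagated error and of a value of the solution near $\pd G$, taken with the opposite sign. Hence its norm is bounded by the \emph{maximum} of these two quantities. The boundary error is thus paid once instead of $n$ times, and it only has to tend to zero. It does so because the solution vanishes on $\pd G$.

The complete proof consists of Lemma~\ref{le:poly}, Lemma~\ref{le:max} and a few lines combining them in Theorem~\ref{thm:main}. The differentiability of $F_o$ at zero, which belongs to the notion of Chernoff equivalence in \cite{Butko}, is no longer a step towards \eqref{eq:main}. We recover it from the case $n=1$ of the same estimate. Subsection~\ref{sub:FF} and Section~\ref{sec:frac} contain complements, on which the proof does not depend.

The ingredients have classical ancestors. Comparing a scheme with the solution step by step is the argument of Lax and Richtmyer \cite{LR}; see \cite{GR} for its use in estimating Chernoff approximations. Lemma~\ref{le:max} is a variant of the discrete maximum principle for difference schemes. In contrast to the theory of monotone schemes \cite{BS}, it requires no positivity. In Subsection~\ref{sub:FF} killing is replaced by a large potential, as in the theory of absorption semigroups of Arendt and Batty \cite{AB}. The killing of Euler schemes for diffusions at discrete times has been studied, with rates, by Gobet \cite{Gobet}.

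\section{Notations and preliminaries}

\subsection{Chernoff equivalence and cores}

Let $(U_t)_{t\geq0}$ be a strongly continuous semigroup on a Banach space $Z$ with generator $\Lambda$. A \emph{core} for $\Lambda$ is a linear subspace of $\Dom(\Lambda)$ which is dense in the graph norm.

\begin{definition}\label{def:CE}
A family $(F(t))_{t\geq0}$ of bounded linear operators on $Z$ is \emph{Chernoff equivalent} to $(U_t)_{t\geq0}$ if $F(0)=\Id$, if $\|F(t)\|\leq e^{wt}$ for some $w\geq0$ and all $t\geq0$, and if
\[
F(h)\psi=\psi+h\Lambda\psi+o(h),\qquad h\to0,
\]
holds in norm for each $\psi$ in some core for $\Lambda$.
\end{definition}

An orbit of the semigroup need not stay in a given core. We therefore replace it by a polynomial.

\begin{lemma}\label{le:poly}
Let $\mathcal C$ be a core for $\Lambda$, let $\ffi\in Z$ and $t^*,\eps>0$. There is a polynomial $p(r)=\sum_{i=0}^{l}r^i\psi_i$ with coefficients $\psi_i\in\mathcal C$ such that
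\[
\|p(r)-U_r\ffi\|\leq\eps,\qquad\|p'(r)-\Lambda p(r)\|\leq\eps\qquad\text{for all }r\in[0,t^*].
\]
\end{lemma}

\begin{proof}
Since $\Dom(\Lambda^2)$ is dense and $\|U_r\|$ is bounded on $[0,t^*]$, we may assume that $\ffi\in\Dom(\Lambda^2)$. Then $u(r):=U_r\ffi$ belongs to $C^1([0,t^*];\Dom(\Lambda))$, where $\Dom(\Lambda)$ carries the graph norm. Polynomials are dense in this space: apply the Weierstrass theorem\footnote{Bernstein's proof is valid without change for functions with values in a Banach space.} to the derivative and integrate. Their finitely many coefficients can be approximated by elements of $\mathcal C$. As $u'=\Lambda u$, every such polynomial sufficiently close to $u$ has both properties.
\end{proof}

\subsection{Killed Feller processes}

We keep the setting of \cite{Butko}. Let $G\subset\cRd$ be a bounded domain, $X:=C_0(\cRd)$ and $Y:=C_0(G)$. For a bounded function, $\|\cdot\|$ is the supremum norm over its domain of definition. Let $(\xi_t)_{t\geq0}$ be a doubly Feller (i.e., Feller and strong Feller) process on $\cRd$, with semigroup $(T_t)_{t\geq0}$ on $X$ and generator $L$. Put $\tau_G:=\inf\{t>0:\xi_t\notin G\}$. The domain is supposed to be \emph{regular}, i.e., $\PP^x(\tau_G=0)=1$ for all $x\in\pd G$. In this situation
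\[
T^o_t\ffi(x):=\E^x[\ffi(\xi_t);\,t<\tau_G]
\]
is a strongly continuous contraction semigroup on $Y$ (see \cite[Lemma~2.2]{BLM}). Its generator is denoted by $L_o$. This fact is already needed to state Theorem~\ref{thm:main}, and its proof uses no other property of the process.

\section{Chernoff approximation of semigroups generated by killed Feller processes}

Throughout this Section, $(F(t))_{t\geq0}$ is Chernoff equivalent to $(T_t)_{t\geq0}$, with constant $w\geq0$ and core $D$ as in Definition~\ref{def:CE}. By \emph{cut-off functions} we mean Borel functions $\chi_h:\cRd\to[0,1]$, $h>0$, which vanish outside $G$ and are such that, for each compact $K\subset G$, one has $\chi_h=1$ on $K$ for all sufficiently small $h$.

\subsection{General approach}

\begin{assumption}\label{ass:E}
There are a core $D_o$ for $L_o$ and a linear mapping $\Ext:Y\to X$ such that
\begin{enumerate}
\item[(i)] $\Ext\ffi=\ffi$ on $G$ and $\|\Ext\ffi\|=\|\ffi\|$ for all $\ffi\in Y$;
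\item[(ii)] $\Ext\psi\in D$ and $L\Ext\psi=L_o\psi$ on $G$ for all $\psi\in D_o$.
\end{enumerate}
\end{assumption}

Let the cut-off functions $\chi_h$ be continuous. For $h>0$ and $\ffi\in Y$ put
\[
P_h\ffi:=(F(h)\Ext\ffi)\big|_G,\qquad F_o(h)\ffi:=\chi_hP_h\ffi,\qquad F_o(0):=\Id .
\]
Since $\chi_h$ vanishes on $\pd G$, the operator $F_o(h)$ maps $Y$ into $Y$. By Assumption~\ref{ass:E}, we have $\|F_o(h)\|\leq\|P_h\|\leq e^{wh}$ and, uniformly on $G$,
\begin{equation}\label{eq:cons}
P_h\psi=\psi+hL_o\psi+o(h)\qquad\text{for each }\psi\in D_o .
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{le:max}
Let $Z$ be a linear space of bounded functions on a set $Q$. Let $P$ map $Z$ linearly into the bounded functions on $Q$, with $\|P\|\leq M$ for some $M\geq1$. Let $\chi:Q\to[0,1]$ be such that $\chi P$ maps $Z$ into $Z$. Suppose that $v_0,\dots,v_n\in Z$ and $\beta,\delta\geq0$ satisfy
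\[
|Pv_{j-1}-v_j|\leq\delta\ \text{ on }\{\chi>0\},\qquad|v_j|\leq\beta\ \text{ on }\{\chi<1\},\qquad j=1,\dots,n.
\]
Then $\|(\chi P)^nv_0-v_n\|\leq M^n(\beta+n\delta)$.
\end{lemma}

\begin{proof}
The errors $e_j:=(\chi P)^jv_0-v_j$ satisfy $e_0=0$ and
\[
e_j=\chi\,(Pe_{j-1}+Pv_{j-1}-v_j)+(1-\chi)(-v_j).
\]
This is a convex combination at each point. Hence $\|e_j\|\leq\max\{M\|e_{j-1}\|+\delta,\ \beta\}$, and $\|e_j\|\leq M^j(\beta+j\delta)$ follows by induction.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:E} hold and let $\chi_h$ be continuous cut-off functions.
\begin{enumerate}
\item[(a)] For each $\ffi\in Y$, locally uniformly with respect to $t\geq0$,
\[
T^o_t\ffi=\lim_{n\to\infty}[F_o(t/n)]^n\ffi\quad\text{in }Y.
\]
\item[(b)] Suppose in addition that $D_o\subset C^1_b(G)$, and that $\chi_h(x)=1$ for all $x\in G$ with $\dist(x,\pd G)>s(h)$, where $s(h)=o(h)$. Then $F_o(h)\psi=\psi+hL_o\psi+o(h)$ for each $\psi\in D_o$. Thus $(F_o(t))_{t\geq0}$ is Chernoff equivalent to $(T^o_t)_{t\geq0}$.
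\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma~\ref{le:max} with $Q=G$, $Z=Y$, $P=P_h$, $\chi=\chi_h$ and $M=e^{wh}$.

(a) Fix $t^*,\eps>0$, and take $p$ from Lemma~\ref{le:poly} for the semigroup $(T^o_t)_{t\geq0}$ and the core $D_o$. Applying \eqref{eq:cons} to the finitely many coefficients of $p$, we get
\[
P_hp(r)-p(r+h)=h\big(L_op(r)-p'(r)\big)+o(h)
\]
uniformly in $r\in[0,t^*]$. The coefficients belong to $C_0(G)$, so there is a compact $K\subset G$ with $|p(r)|\leq\eps$ on $G\setminus K$ for all these $r$. Therefore, for all large $n$ and all $t\in(0,t^*]$, Lemma~\ref{le:max} applies with $h=t/n$, $v_j=p(jh)$, $\delta=2\eps h$ and $\beta=\eps$. It gives
\[
\big\|[F_o(t/n)]^np(0)-p(t)\big\|\leq e^{wt^*}(1+2t^*)\eps .
\]
Since $\|p(0)-\ffi\|\leq\eps$ and $\|p(t)-T^o_t\ffi\|\leq\eps$, we conclude that
\[
\big\|[F_o(t/n)]^n\ffi-T^o_t\ffi\big\|\leq e^{wt^*}(3+2t^*)\eps .
\]
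For $t=0$ the left hand side is zero. This proves (a).

(b) Take $n=1$, $v_0=\psi$ and $v_1=\psi+hL_o\psi$. By \eqref{eq:cons} we may take $\delta=o(h)$. On $\{\chi_h<1\}$ we have $|\psi|\leq s(h)\|\nabla\psi\|$, by the mean value theorem on the segment to a nearest boundary point. Also $L_o\psi=o(1)$ uniformly on this set, because $L_o\psi\in C_0(G)$. So we may take $\beta=o(h)$ as well.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~3.1]{Butko}. There Assumption~\ref{ass:E} is imposed together with $D_o\subset C^2_b(G)$ and $\Ext(Y)\subset C_c(\cRd)$. The cut-off functions there belong to $C_c^\infty(G)$, depend continuously on $h$ and satisfy the condition in (b). The Lipschitz bound in the proof of (b) is the one used in \cite{Butko}; part (a) does not depend on it.
\end{remark}

\begin{remark}
Part (a) also covers families which violate the hypothesis of the Chernoff theorem. Let $G=(0,\pi)$, $L=d^2/dx^2$, $F(t)=T_t$, $D=\Dom(L)$ and $D_o=\Dom(L_o)$. Let $\Ext\ffi$ be the odd $2\pi$-periodic extension of $\ffi$, multiplied by a fixed $C_c^\infty$ function with values in $[0,1]$ which equals $1$ on $G$. Then Assumption~\ref{ass:E} holds. Choose $\chi_h$ vanishing on $(0,\sqrt h\,]$. Evaluation at $x=\sqrt h$ shows that $\psi\in\Dom(L_o)$ can satisfy $F_o(h)\psi-\psi=O(h)$ only if $\psi'(0)=0$. Such functions do not form a core, since $\psi\mapsto\psi'(0)$ is continuous in the graph norm and does not vanish at $\psi=\sin$. (This last observation is due to Lunardi, see \cite[Remark~3.1]{Butko}.)
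\end{remark}

\subsection{Feynman formula without an extension operator}\label{sub:FF}

The two lemmas also make it possible to exchange Assumption~\ref{ass:E} for a condition on the boundary. Put $\sigma_G:=\inf\{t>0:\xi_t\notin\overline G\}$.

\begin{assumption}\label{ass:R}
$\PP^x(\sigma_G=0)=1$ for all $x\in\pd G$.
\end{assumption}

In this Subsection, elements of $Y$ are extended by zero. By the Riesz theorem,
\[
F(h)f(x)=\int_{\cRd}f(y)\,k_h(x,dy)
\]
with a kernel $k_h$, not necessarily positive, of total variation at most $e^{wh}$. This formula extends $F(h)$, with the same norm bound, to the space $B_b(\cRd)$ of bounded Borel functions.

We use the following standard facts (see \cite[Chapter~III]{RW}). A Feller process can be realized with right-continuous paths in $\cRd\cup\{\infty\}$, where $\infty$ serves as the cemetery. It has the strong Markov property and obeys Blumenthal's zero--one law. For a bounded continuous $W\geq0$, the operator $L-W$ with domain $\Dom(L)$ generates a strongly continuous semigroup on $X$, which is given by the Feynman--Kac formula $f\mapsto\E^x[\exp(-\int_0^tW(\xi_r)dr)f(\xi_t)]$.

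\begin{theorem}\label{thm:FF}
Let Assumption~\ref{ass:R} hold and let $\chi_h$ be arbitrary cut-off functions. Then, for each $\ffi\in Y$ and each $t^*>0$,
\[
\lim_{n\to\infty}\ \sup_{0<t\leq t^*}\big\|[\chi_{t/n}F(t/n)]^n\ffi-T^o_t\ffi\big\|=0 .
\]
In particular, the choice $\chi_h=1_G$ gives the Feynman formula
\begin{equation}\label{eq:FF}
T^o_t\ffi(x_0)=\lim_{n\to\infty}\int_G\cdots\int_G\ffi(x_n)\,k_{t/n}(x_{n-1},dx_n)\cdots k_{t/n}(x_0,dx_1),
\end{equation}
uniformly with respect to $x_0\in G$ and $t\in(0,t^*]$.
\end{theorem}

\begin{proof}
By linearity we may assume that $\ffi\geq0$. Put $V(x):=\min\{1,\dist(x,G)\}$ and $V(\infty):=1$. Let $(U^m_t)_{t\geq0}$ be the semigroup generated by $L-mV$, $m\in\mathbb N$. Since $V$ is bounded, $D$ is a core for this generator.

From each starting point outside $G$ we have $\sigma_G=0$ almost surely, by Assumption~\ref{ass:R} and right-continuity. Moreover, $\xi_{\tau_G}\notin G$ on $\{\tau_G<\infty\}$. Hence $\ffi(\xi_{\tau_G})=0$ on this event, and $\sigma_G=\tau_G$ almost surely by the strong Markov property. Again by right-continuity, $\int_0^tV(\xi_r)dr=0$ if and only if $t\leq\sigma_G$. The Feynman--Kac formula now shows that, for all $t\geq0$ and $x\in\cRd$,
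\[
U^m_t\ffi(x)\ \downarrow\ \E^x[\ffi(\xi_t);\,t\leq\sigma_G]=T^o_t\ffi(x),\qquad m\to\infty .
\]
All these functions are continuous on the compact space $[0,t^*]\times(\cRd\cup\{\infty\})$. So the convergence is uniform there by Dini's theorem.

Fix $\eps>0$ and choose $m$ with $\|U^m_r\ffi-T^o_r\ffi\|\leq\eps$ for $r\in[0,t^*]$. Take $p$ from Lemma~\ref{le:poly} for $(U^m_t)_{t\geq0}$ and the core $D$. Then $\|p(r)-T^o_r\ffi\|\leq2\eps$. Hence there is a compact $K\subset G$ with $|p(r)|\leq3\eps$ on $\cRd\setminus K$ for all $r\in[0,t^*]$. Since $V=0$ on $G$, we have, uniformly in $r\in[0,t^*]$,
\[
F(h)p(r)-p(r+h)=h\big((L-mV)p(r)-p'(r)\big)+o(h)\quad\text{on }G.
\]
Thus, for all large $n$ and all $t\in(0,t^*]$, Lemma~\ref{le:max} applies with $Z=B_b(\cRd)$, $h=t/n$, $P=F(h)$, $\chi=\chi_h$, $v_j=p(jh)$, $\delta=2\eps h$ and $\beta=3\eps$. Replacing $p(0)$ by $\ffi$ and $p(t)$ by $T^o_t\ffi$, we obtain
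\[
\big\|[\chi_{t/n}F(t/n)]^n\ffi-T^o_t\ffi\big\|\leq e^{wt^*}(7+2t^*)\eps .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:cone}
Let $G$ satisfy the exterior cone condition at $z\in\pd G$; Lipschitz domains do so at every boundary point. Suppose that, for some positive $a_h\to0$, the law of $(\xi_h-z)/a_h$ under $\PP^z$ converges weakly to a law with full support as $h\to0$. Then $\liminf_{h\to0}\PP^z(\xi_h\notin\overline G)>0$, and the zero--one law gives $\PP^z(\sigma_G=0)=1$. By scaling, this applies to the rotationally symmetric $\alpha$-stable processes, $0<\alpha\leq2$.

It applies also to the processes of \cite[Subsection~3.2]{Butko}. Their generators act on $C^\infty_c(\cRd)$ as pseudo-differential operators with symbol $-q$, where
\[
q(x,\theta)=C(x)+iB(x)\cdot\theta+\theta\cdot A(x)\theta+\rho(\theta).
\]
Here $A$, $B$, $C$ are bounded and continuous, $A$ is positive definite, and $\rho$ is a L\'evy exponent without Gaussian part. Since $\rho(\theta)=o(|\theta|^2)$ at infinity, $hq(x,\theta/\sqrt h)\to\theta\cdot A(x)\theta$ uniformly in $x$. Dynkin's formula extends to exponentials (set equal to zero at $\infty$) by truncation and dominated convergence. For $\gamma_h(u):=\E^z\exp\big(i\theta\cdot(\xi_{uh}-z)/\sqrt h\big)$ it yields
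\[
\gamma_h(u)=1-\theta\cdot A(z)\theta\int_0^u\gamma_h(v)\,dv+o(1)
\]
uniformly in $u\in[0,1]$. By Gronwall's lemma, $\gamma_h(1)\to e^{-\theta\cdot A(z)\theta}$. So the limit law for $a_h=\sqrt h$ is a non-degenerate Gaussian one.
\end{remark}

\begin{remark}
For the latter processes and a particular explicit kernel, formula \eqref{eq:FF} is stated in \cite[Proposition~3.1]{Butko} under Assumption~\ref{ass:E}, with locally uniform convergence in $x_0$. In the arXiv version, the cut-off functions are removed by estimating $|\prod_j\chi_h(x_j)-1|$ by $\prod_j|\chi_h(x_j)-1|$. This inequality fails when some, but not all, of the factors $\chi_h(x_j)$ equal $1$. No such step arises above, since $\chi_h=1_G$ is admitted from the start. We do not claim that Assumption~\ref{ass:E} implies Assumption~\ref{ass:R}. By Remark~\ref{rem:cone}, however, Theorem~\ref{thm:FF} covers these processes in all bounded Lipschitz domains, whereas Assumption~\ref{ass:E} is verified in \cite{Butko} for boundaries of class $C^{4,\alpha}$ and under a restriction on the jumps.
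\end{remark}

\section{Approximation of solutions of time-fractional equations}\label{sec:frac}

Let $\mu\neq0$ be a finite Borel measure with support in $(0,1)$, and let $\mathcal D^\mu$ be the integral of the Caputo derivatives of order $b$ with respect to $\mu(db)$. Let $(E^\mu_t)_{t\geq0}$ be the inverse of the subordinator with Laplace exponent $\lambda\mapsto\int\lambda^b\mu(db)$. Its paths are finite and non-decreasing. If $\Lambda$ generates a strongly continuous contraction semigroup $(U_t)_{t\geq0}$ and $f_0\in\Dom(\Lambda)$, then $f(t):=\E[U_{E^\mu_t}f_0]$ solves
\[
\mathcal D^\mu f=\Lambda f,\qquad f(0)=f_0
\]
(see \cite{HKU,MN}). This fact serves only to interpret the limit below.

\begin{proposition}\label{prop:frac}
Let $u_n$, $u$ be strongly measurable, uniformly bounded functions on $[0,\infty)$ with values in a Banach space, and let $u_n\to u$ locally uniformly. Then $\E[u_n(E^\mu_t)]\to\E[u(E^\mu_t)]$ locally uniformly with respect to $t\geq0$.
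\end{proposition}

\begin{proof}
The functions $\omega_n(R):=\sup_{r\leq R}\|u_n(r)-u(r)\|$ are non-decreasing, uniformly bounded, and tend to zero pointwise. For $t\leq t^*$, the norm of the difference of the two expectations is at most $\E[\omega_n(E^\mu_{t^*})]$. This tends to zero by dominated convergence.
\end{proof}

For a Chernoff approximation $u_n(r)=[F(r/n)]^nf_0$ by contractions, this is the conclusion of \cite[Theorem~4.1]{Butko}. The same estimate holds if the expectations are taken pointwise in $x_0\in G$. So let Assumption~\ref{ass:R} hold, let $w=0$, and let $k_h(x,\cdot)$ be measurable in $(h,x)$. Denoting the iterated integral in \eqref{eq:FF} by $\Theta_n(t,x_0)$, we obtain the Feynman formula
\[
\E\big[T^o_{E^\mu_t}\ffi(x_0)\big]=\lim_{n\to\infty}\int_0^\infty\Theta_n(r,x_0)\,\PP(E^\mu_t\in dr),
\]
uniformly with respect to $x_0\in G$ and $t\in(0,t^*]$. For $\ffi\in\Dom(L_o)$, its left hand side solves the time-fractional Cauchy--Dirichlet problem $\mathcal D^\mu f=L_of$, $f(0)=\ffi$.

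\end{document}
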